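\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Decay of dark solitons with interactions of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dark soliton in a nearly integrable Bose gas decays by reflecting thermal
phonons. With contact interactions its lifetime at low temperature is
$\tau\sim T^{-4}$. We obtain the reflection amplitude in closed form at all
frequencies and soliton velocities, to first order in the three-body coupling
and in a pair potential of arbitrary shape, and show that this exponent is not
universal. When a repulsive potential competes with three-body attraction,
the $T^4$ friction vanishes at a unique soliton speed for an open set of
couplings. The decay stalls at this speed, and two-phonon scattering gives
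$\tau\sim T^{-6}$, or $T^{-6}/\ln(1/T)$ for dipolar atoms. We also prove that
the $T^4$ friction vanishes on a whole interval of speeds only if the
perturbation is, to first order, integrable.
\end{abstract}

\maketitle

Dark solitons (DS) are routinely created in elongated Bose gases \cite{exp},
where they survive until thermal phonons have carried away their energy
\cite{Fedichev}. In the integrable Gross-Pitaevskii (GP) equation a DS is
transparent to phonons, so its decay measures the departure from
integrability. Muryshev \emph{et al.} \cite{Muryshev} identified one such
departure, the three-body attraction induced by transverse confinement. They
calculated the resulting reflection coefficient and found $\tau\sim T^{-1}$ at
high temperature. Gangardt and Kamenev \cite{GK} treated the quantum regime,
where the friction is proportional to $T^4$ and $\tau\sim T^{-4}$.

The $T^4$ law has since been generalized considerably. Its coefficient is set
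by the zero-frequency limit of the backscattering amplitude, which was
expressed through the dispersion relation of the excitation in
Refs.~\cite{SGK,MA} and shown to vanish in the Lieb-Liniger model at any
coupling \cite{CG}. The same limit is known for an arbitrary local
nonlinearity \cite{Takahashi}. A finite interaction range, represented by the
$q^2$ term of the potential, was included in the theory of phonon decay
\cite{RM}. For a mobile impurity the $T^4$ term was found to give way to $T^8$
when masses and couplings are specially tuned \cite{PR}. To our knowledge the
amplitude at finite frequency is not known for a DS in a gas with nonlocal
interactions. It is needed wherever the zero-frequency amplitude vanishes.

In this Letter we calculate this amplitude and find that it changes the
exponent of the lifetime, without fine tuning. The results are collected in
Eqs.~(\ref{force})--(\ref{tau}) and derived afterwards. We set $\hbar=m=c=1$,
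where $c$ is the sound velocity, so that lengths are measured in
$\xi=\hbar/mc$ and temperature in $mc^2$. The gas has density $n_0$ and is
weakly interacting, $\NN=n_0\xi\gg1$. With $|\psi|^2=1+\rho$ the density in
units of $n_0$, its energy is $\NN(H_0+H_1)$, where
\begin{align}
H_0&=\frac12\int dx\,\big(|\partial_x\psi|^2+\rho^2\big),\nonumber\\
H_1&=\frac{\alpha}{6}\int dx\,\rho^3
+\frac12\int\frac{dq}{2\pi}\,(W_q-W_0)\,|\hat\rho(q)|^2 .
\label{H}
\end{align}
Here $\alpha$ is the three-body coupling and $W_q$ is the Fourier transform
of an even, absolutely integrable pair potential $W(x)$. Its part $W_0$ is
included in $c$. The potential is weak, but its shape and range are arbitrary.
As in Refs.~\cite{Muryshev,GK}, we work to leading order in $H_1$ and in
$1/\NN$. The two perturbations turn out to enter through one function,
\begin{equation}
U_q=W_q-W_0-\alpha q^2/3 .
\label{U}
\end{equation}

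Consider a DS with velocity $0\le V<1$, and put $s=\sqrt{1-V^2}$ and
$h=\pi/2s$. A phonon of frequency $\Omega$ in the soliton frame is reflected
from wave number $k_1$ to $-k_2$, where
\begin{equation}
\Omega=k_1(u_1-V)=k_2(u_2+V),\quad u_j=\sqrt{1+k_j^2/4}.
\label{shell}
\end{equation}
The soliton receives momentum $Q=k_1+k_2$. It obeys $M^*\dot V=F$ with the
negative mass $M^*=-4\NN s$ and
\begin{equation}
F=\int_0^\infty\frac{d\Omega}{2\pi}\,Q\,R\,
\big[n_B(k_1u_1)-n_B(k_2u_2)\big],
\label{force}
\end{equation}
where $n_B$ is the Bose function. Introduce $p=k_1k_2$, $\Delta=k_1-k_2$,
$\lambda=(k_1^2+k_2^2)/2Q$ and the group velocities $\nu_j=d\Omega/dk_j$. We
find the reflection coefficient
\begin{equation}
R=\frac{s^6p^3}{4\Omega^4u_1u_2\nu_1\nu_2}
\left(\frac{hQ}{\sinh hQ}\right)^2G^2 ,
\label{R}
\end{equation}
in which the real amplitude $G(\Omega,V)$ is given by
\begin{align}
4s^2p\,G={}&(2s^2-\lambda\Delta)k_1^2U_{k_1}
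+(2s^2+\lambda\Delta)k_2^2U_{k_2}\nonumber\\
&-2(s^2-\lambda^2)Q^2U_Q-\frac{2p}{Q^2}\,C_3(Q)\nonumber\\
&+\frac{C_4(Q)-C_4(k_1)-C_4(k_2)}{Q},
\label{G}\\
C_m(k)={}&\mathrm{P}\!\!\int\! dq\,q^mU_q\big[\coth h(q-k)-\coth hq\big].
\label{C}
\end{align}
These formulas determine the friction throughout the crossover from $T\ll1$
to $T\gg1$.

At low temperature they reduce to
\begin{equation}
F=-\frac{2\pi^3}{15}\,\frac{V(1+V^2)}{s^4}\,G_0^2(s)\,T^4 .
\label{T4}
\end{equation}
The zero-frequency amplitude $G_0$ is an average of $U_q$ with a positive
weight of unit integral,
\begin{align}
G_0(s)&=\int_{-\infty}^\infty d\theta\,w(\theta)\,U_{\theta/h},\nonumber\\
w(\theta)&=-\frac{\theta^2}{\pi^2}\frac{d}{d\theta}
\frac{\theta^2\cosh\theta}{\sinh^3\theta}.
\label{G0}
\end{align}
For $W=0$ one has $G_0=-8\alpha s^2/9$, which at $s=1$ is the vertex of
Ref.~\cite{GK} (see note \cite{factor}).

The transform (\ref{G0}) is injective: \emph{if $G_0$ vanishes on an interval
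of speeds, then $U_q\equiv0$}, and the soliton is transparent at all
frequencies and speeds. Since $W_q$ is bounded, this requires $\alpha=0$ and a
pure contact interaction. If an effective-range term proportional to $q^2$ is
also admitted in $W_q$, the only new solution is $W_q-W_0=\alpha q^2/3$. This
is the first order of the integrable hard-rod deformation \cite{rods}, and
the same combination suppresses phonon decay \cite{RM}. Within the class
(\ref{H}), integrability is therefore necessary for the absence of friction.

Isolated zeros of $G_0$ do occur. In real space Eq.~(\ref{G0}) reads
\begin{align}
G_0(s)&=-s^2\big[\tfrac89\alpha+J(s)\big],\nonumber\\
J(s)&=\frac{1}{s^2}\int dx\,W(x)\,\big[1-\chi(sx)\big],\label{J}\\
4\chi(y)&=(y^3\coth y)''''-2(y^2\coth y)'''.\nonumber
\end{align}
For \emph{every} repulsive potential, $W(x)\ge0$ and $W\not\equiv0$, we show
that $J'(s)<0$. Hence $G_0$ has at most one zero in $0<V<1$, and that zero is
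simple. It exists, at a speed $V_*$, precisely when
\begin{equation}
J(1)<-\tfrac89\,\alpha<J(0)=\tfrac43\int dx\,x^2W(x).
\label{window}
\end{equation}
Confinement supplies the required sign $\alpha<0$ \cite{Muryshev}. The window
(\ref{window}) is narrow if the range of $W$ is much shorter than $\xi$, and
wide if it exceeds $\xi$. It has no upper edge if $W$ has a dipolar or longer
tail.

Friction accelerates the soliton, so a slow DS has to pass through $V_*$
before it can disappear. Let $\tau$ be the time needed to go from $V_i$ to
$V_f$, with $0<V_i<V_f<1$. If $G_0$ has no zero in $[V_i,V_f]$, then
Eq.~(\ref{T4}) gives $\tau\propto T^{-4}$. If $V_i<V_*<V_f$, the passage is
controlled by the frequency dependence of the amplitude,
$G\simeq G_0+\Lambda\Omega^\beta$, and Eq.~(\ref{force}) gives for $T\to0$
\begin{equation}
\tau=\frac{16\pi^2\NN s_*^4}
{V_*|J'(s_*)|\,\Lambda\sqrt{I_4I_{4+2\beta}-I_{4+\beta}^2}}\;
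\frac{1}{T^{4+\beta}},
\label{tau}
\end{equation}
independently of $V_i$ and $V_f$. Here
$I_m=\Gamma(m)\zeta(m)[(1+V_*)^m-(1-V_*)^m]$. The coefficient $\Lambda$,
given in Eqs.~(\ref{Lambda}) and (\ref{tail}), is strictly positive. For any
repulsive potential with a finite second moment $\beta=2$, and
$\tau\propto T^{-6}$. A tail $W\simeq C/|x|^{1+\beta}$ with $0<\beta<2$ gives
$\tau\propto T^{-4-\beta}$. For the dipolar tail $C/|x|^3$ one has $\beta=2$
and $\Lambda=C(7+V_*^2)s_*^{-4}\ln(1/T)$, so that
$\tau\propto T^{-6}/\ln(1/T)$.

As an example, take repulsive dipoles in a waveguide with oscillator length
$l\ll1$. Apart from a contact term, their interaction is \cite{dip}
\[
W(x)=\frac{C}{2l^3}\int_0^\infty dv\,v^2e^{-v^2/2-v|x|/l},
\]
so that $W_q-W_0\simeq Cq^2\ln(0.94|q|l)$. The average (\ref{G0}) of
$|q|^\gamma$ equals
$(\gamma+2)\Gamma(\gamma+4)\zeta(\gamma+2)(s/\pi)^\gamma/2\pi^2$.
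Differentiating it at $\gamma=2$, we obtain
$G_0\simeq\frac83s^2[C\ln(1.99\,sl)-\alpha/3]$ and
\[
s_*\simeq\frac{1}{2l}\,e^{-|\alpha|/3C}.
\]
When dipolar and contact interactions are comparable, both $|\alpha|$ and $C$
are of order $l^2$. Tilting the dipoles changes $C$ and moves the
frictionless speed. The signature is a long plateau of the soliton depth at
the value $s_*^2$.

We begin the derivation by reducing the scattering problem to an integral over
an exact solution of the unperturbed equation, in the spirit of soliton
perturbation theory \cite{KM}. In the frame $z=x-Vt$ the GP dynamics is
generated by $\HH=H_0-VP$, where $P$ is the momentum, and the soliton $\psi_0$
is a stationary point of $\HH$. In this paragraph primes denote variational
derivatives at $\psi_0$ with respect to $(\psi,\bar\psi)$. The perturbation
deforms the soliton by $\tilde\psi$, where $\HH''\tilde\psi=-H_1'$
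\cite{deform}. Let $\psi_1$ be the incident Bogoliubov mode, and $\psi_2$ the
complex conjugate of the reflected one. The Born amplitude is
\[
M=H_1''(\psi_1,\psi_2)+\HH'''(\tilde\psi,\psi_1,\psi_2).
\]
Far from the soliton the integrands oscillate as $e^{iQz}$ with $Q>0$. The
integrals are defined, as usual, with an infinitely slow cutoff, which causes
no reflection and leaves no boundary terms.

Now take a solution
$\psi_0+\epsilon_1\psi_1+\epsilon_2\psi_2+\epsilon_1\epsilon_2\psi_{12}+\dots$
of the unperturbed equation. The frequencies of $\psi_1$ and $\psi_2$ are
opposite, so $\psi_{12}$ is static and obeys
$\HH''\psi_{12}=-\HH'''(\psi_1,\psi_2,\cdot)$. Since $\HH''$ is symmetric,
$\HH'''(\tilde\psi,\psi_1,\psi_2)=-\HH''(\tilde\psi,\psi_{12})
=H_1'(\psi_{12})$. The deformation drops out, and
\begin{equation}
M=\frac{\partial^2H_1}{\partial\epsilon_1\partial\epsilon_2}
\bigg|_{\epsilon_1=\epsilon_2=0}.
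\label{M}
\end{equation}

The required solution is a continuation of the three-soliton solution of the
GP equation \cite{Hirota}. Its density is $\rho=-\partial_x^2\ln f$, with
\begin{align}
f&=\sum_{\mu_j=0,1}\ \prod_{j=0}^{2}
\big[\epsilon_je^{2s_j(x-v_jt)}\big]^{\mu_j}
\prod_{i<j}A_{ij}^{\mu_i\mu_j},\nonumber\\
A_{ij}&=\frac{1-v_iv_j-s_is_j}{1-v_iv_j+s_is_j},\qquad s_j^2+v_j^2=1 .
\label{hirota}
\end{align}
This is an algebraic identity. It remains valid for complex parameters if
$\psi$ and $\bar\psi$ are treated as independent. We choose $\epsilon_0=1$ and
$(s_0,v_0)=(s,V)$ for the soliton, and $(s_1,v_1)=(ik_1/2,u_1)$,
$(s_2,v_2)=(ik_2/2,-u_2)$ for the phonons. Then $A_{0j}=e^{2i\delta_j}$, where
\[
e^{i\delta_{1,2}}=\frac{1\mp Vu_{1,2}-isk_{1,2}/2}{u_{1,2}\mp V}.
\]
We absorb $e^{i\delta_j}$ into $\epsilon_j$ and expand $\ln f$. With
$\varphi(\delta)=\cos\delta+i\sin\delta\tanh sz$, and omitting the factors
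$e^{\mp i\Omega t}$, the successive terms of the density are
\begin{align}
\rho_0&=-s^2\sech^2sz,\qquad
\rho_j=-\partial_z^2\big[e^{ik_jz}\varphi(\delta_j)\big],\label{rho}\\
\rho_{12}&=-\partial_z^2\Big\{e^{iQz}\big[A_{12}\varphi(\delta_1+\delta_2)
-\varphi(\delta_1)\varphi(\delta_2)\big]\Big\}.\nonumber
\end{align}

The kinematics simplifies these expressions. By Eq.~(\ref{shell}), $k_1$ and
$-k_2$ are roots of $k^4+4s^2k^2-8V\Omega k-4\Omega^2$. It follows that
\[
4V\Omega=\Delta(\lambda Q+2s^2),\qquad 4\Omega^2=p(4s^2+Q^2-3p).
\]
Substituting $k_1u_1=\Omega+Vk_1$ and $k_2u_2=\Omega-Vk_2$ into $\delta_j$ and
$A_{12}$, and using these two relations, we get
\begin{align}
e^{i\delta_{1,2}}&=\frac{Q}{2\Omega}(s-i\lambda)
\Big(s\mp\frac{i\Delta}{2}\Big),\nonumber\\
A_{12}-1&=\frac{p^2}{Q^2(s^2+\Delta^2/4)} .
\label{phases}
\end{align}
In particular $\cos\delta_{1,2}=Q(2s^2\mp\lambda\Delta)/4\Omega$ and
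$\sin\delta_j=-sk_j^2/2\Omega$. Since
$\varphi(\delta_1)\varphi(\delta_2)=\varphi(\delta_1+\delta_2)
+\sin\delta_1\sin\delta_2\sech^2sz$, the mixed term becomes
\begin{equation}
\rho_{12}=-\frac{p^2}{4\Omega^2}\,\partial_z^2
\big[e^{iQz}(s\tanh sz-i\lambda)^2\big].
\label{rho12}
\end{equation}

Consider first a pure pair interaction with kernel $U_q$. The Fourier
transform of $\tanh sz$ is the principal value of $-2ih/\sinh hq$. Hence
$\hat\rho_0=-\pi q/\sinh hq$, and
\begin{align*}
\hat\rho_j&=q^2\Big[2\pi\cos\delta_j\,\delta(q-k_j)
+\frac{2h\sin\delta_j}{\sinh h(q-k_j)}\Big],\\
\hat\rho_{12}&=\frac{\pi p^2q^2}{4\Omega^2}\Big[2(s^2-\lambda^2)\delta(q-Q)
-\frac{q-2p/Q}{\sinh h(q-Q)}\Big].
\end{align*}
Equation (\ref{M}) takes the form
\[
M=\int\frac{dq}{2\pi}\,U_q\big[\hat\rho_1(q)\hat\rho_2(-q)
+\hat\rho_0(-q)\hat\rho_{12}(q)\big].
\]
The delta functions produce the three terms of Eq.~(\ref{G}) that contain
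$U$ explicitly. Each remaining term has two hyperbolic sines in the
denominator, with arguments differing by $hQ$. We separate them by
\[
\frac{1}{\sinh\theta\,\sinh(\theta+hQ)}
=\frac{\coth\theta-\coth(\theta+hQ)}{\sinh hQ}.
\]
As $C_4$ is odd in $k$, this produces the other terms of Eq.~(\ref{G}), and
\begin{equation}
M=\frac{s^3p^3}{\Omega^2}\,\frac{hQ}{\sinh hQ}\,G .
\label{MG}
\end{equation}
Far from the soliton $|\rho_j|=k_j^2$, whereas one phonon per unit length has
the density amplitude $(k_j/2u_j\NN)^{1/2}$. The golden rule for $\NN H_1$
therefore gives $R=M^2/(4p^3u_1u_2\nu_1\nu_2)$, which is Eq.~(\ref{R}). The
phonon flux per mode is $d\Omega/2\pi$, and the stimulated factors of the
direct and reverse processes cancel. This gives Eq.~(\ref{force}).

The integrals (\ref{C}) are elementary for $U_q=\cos qx$:
\begin{align}
C_4(k)&=-2s\,\partial_x^4\big[\coth sx\,\sin kx\big],\nonumber\\
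C_3(k)&=2s\,\partial_x^3\big[\coth sx\,(1-\cos kx)\big].
\label{Cx}
\end{align}
Any potential is a superposition of such kernels. Expanding in $x$ and
dropping the terms of $C_4$ linear in $k$, which cancel in Eq.~(\ref{G}), we
have
\begin{align*}
U_q=1:\quad&C_4=-\tfrac25k^5+\tfrac83s^2k^3,\quad
C_3=-\tfrac12k^4+2s^2k^2;\\
U_q=q^2:\quad&C_4=-\tfrac27k^7+4s^2k^5+\tfrac{16}3s^4k^3,\\
&C_3=-\tfrac13k^6+\tfrac{10}3s^2k^4+\tfrac83s^4k^2 .
\end{align*}
We also use $Q^n-k_1^n-k_2^n=npQ(Q^2-p)^{(n-3)/2}$ for $n=3,5,7$. For $U_q=1$
all terms of Eq.~(\ref{G}) cancel. This is a check of the calculation, because
a constant only changes the contact coupling. For $U_q=q^2$ they combine into
\begin{equation}
G=\frac{(4s^2+Q^2-3p)^2}{6s^2}=\frac{8\Omega^4}{3s^2p^2}.
\label{Gq2}
\end{equation}

The three-body term needs no separate integration. Let $n=1+\rho$, let $j$ be
the current, and let
$\Pi=j^2/n+n^2/2-\frac14n\,\partial_x^2\ln n$ be the momentum flux. With
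$\Phi=\ln f$, the conservation laws give $j=\Phi_{xt}$ and
$\Pi=\frac12-\Phi_{tt}$. Evaluating $n\Pi-j^2-\frac12$ in both ways, we find
\begin{align*}
&\tfrac12\big(\rho^3+3\rho^2+3\rho+\rho_x^2\big)-\tfrac18(n^2)_{xx}\\
&\quad=(\Phi_x\Phi_{tt})_x-(\Phi_x\Phi_{xt})_t-\Phi_{tt}-\tfrac12\Phi_{xx}.
\end{align*}
Thus $\rho^3+3\rho^2+\rho_x^2$ is a total divergence. The
$\epsilon_1\epsilon_2$ parts of the fluxes depend only on $z$ and oscillate at
infinity, so they do not contribute to Eq.~(\ref{M}). The three-body term is
therefore equivalent to the pair kernel $-\alpha(q^2+3)/3$. The constant drops
out, which proves Eq.~(\ref{U}). For $W=0$, Eqs.~(\ref{R}) and (\ref{Gq2})
give the reflection coefficient of Ref.~\cite{Muryshev}, where the coupling is
denoted by $\gamma=-\alpha/2$, multiplied by $(u_1+u_2)^2/4u_1u_2$. This
factor equals one for $V=0$ and for long waves.

We turn to low frequencies, keeping $V$ away from $1$. In this limit
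$k_{1,2}\simeq\Omega/(1\mp V)$, $Q\simeq2\Omega/s^2$, $p\simeq s^2Q^2/4$ and
$R\simeq\Omega^2G^2/4s^2$. For $U_q=\cos qx-1$ and $y=sx$,
Eqs.~(\ref{G}) and (\ref{Cx}) give
\begin{align}
G={}&\chi(y)-1+\frac{B(y)}{4s^2}+O(Q^4),\label{exp}\\
B={}&y^2(4Q^2-2p)-\frac{Q^2-p}{12}\big[(y^5\coth y)''''-24\big]\nonumber\\
&+\frac{Q^2}{6}\big[(y^4\coth y)'''-6\big].\nonumber
\end{align}
To integrate over $x$ we need bounds that are uniform in $x$. Taylor's formula
applied to the sine and cosine in Eq.~(\ref{Cx}) shows that the $C_m$ terms of
$G$ differ from their limit $\chi-1$ by at most a constant times
$\min[Q^2(1+|x|),Q]$. The other terms are bounded by a constant times
$\min(Q^2x^2,1)$. Dominated convergence and Eq.~(\ref{Gq2}) then give
Eq.~(\ref{J}). If $W$ has a finite second moment, the term $B$ may be
integrated as well, with a remainder $o(Q^2)$.

In Fourier space the same limit reads
\begin{equation}
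G_0=-\frac{h^2}{\pi^2}\int dq\,U_q
\Big(\frac{q^4}{2}\partial_q^3+q^3\partial_q^2\Big)\coth hq ,
\label{G0q}
\end{equation}
which is Eq.~(\ref{G0}). The weight $w$ is positive because the logarithmic
derivative of $\theta^2\cosh\theta/\sinh^3\theta$, namely
$2/\theta+\tanh\theta-3\coth\theta$, is negative for $\theta>0$. Its integral
is $\chi(0)=1$.

To prove injectivity, define $L(h)=\int_0^\infty dq\,qU_q(\coth hq-1)$. On
functions of $hq$ one has $q^m\partial_q^m=h^m\partial_h^m$, so
Eq.~(\ref{G0q}) becomes $G_0=-\pi^{-2}h^3(h^2L'')'$. This function is analytic
for $h>0$. If it vanishes on an interval, it vanishes for all $h>0$. Both $L$
and $h^2L''$ tend to zero as $h\to\infty$, and hence $L\equiv0$. Next,
$L(h)=2\sum_{n\ge1}\mathcal L(nh)$, where
$\mathcal L(h)=\int_0^\infty dq\,qU_qe^{-2hq}$ is $O(h^{-2})$ at large $h$.
The M\"obius inversion $2\mathcal L(h)=\sum_{m\ge1}\mu(m)L(mh)$ thus converges
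absolutely and gives $\mathcal L\equiv0$. Uniqueness of the Laplace transform
then yields $U_q\equiv0$.

The signs of $J'$ and $\Lambda$ follow from the partial fraction expansion
$y\coth y=1+2\sum_{n\ge1}r_n/(1+r_n)$, where $r_n=(y/\pi n)^2$.
Differentiating term by term and using $y^2=6\sum_nr_n$, we find
\begin{align}
1-\chi&=\sum_n\frac{6}{\pi^2n^2}\,(2a-b),\label{series}\\
B&=\sum_n\big[6r_n(4Q^2-2p)-4(Q^2-p)a+2Q^2b\big],\nonumber
\end{align}
where $a$ and $b$ are evaluated at $r=r_n$, and
\[
a=1-\frac{1-10r+5r^2}{(1+r)^5},\qquad b=1-\frac{1-6r+r^2}{(1+r)^4}.
\]
Write $2a-b=rg(r)$. Then
\begin{align*}
g&=\frac{20-5r+11r^2+5r^3+r^4}{(1+r)^5},\\
g'&=-\frac{105-42r+18r^2+6r^3+r^4}{(1+r)^6}.
\end{align*}
The quadratic $105-42r+18r^2$ has no real roots, so $g'<0$ for all $r\ge0$.
Since
\[
J(s)=\int dx\,x^2W(x)\sum_n\frac{6}{\pi^4n^4}\,
g\Big(\frac{s^2x^2}{\pi^2n^2}\Big),
\]
we conclude that $J'(s)<0$ for a repulsive potential, and that
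$J(0)=\frac43\int dx\,x^2W$. This establishes the criterion (\ref{window}).

Suppose now that $W$ has a finite second moment. By Eq.~(\ref{Gq2}), the
three-body term contributes $-\frac{16}9\alpha s^2(Q^2-3p)$ to $4s^2(G-G_0)$.
At $V_*$ we can eliminate $\alpha$ through
$-\frac89\alpha s^2=\int dx\,W(1-\chi)$, so that
\[
4s^2G\simeq\int dx\,W(x)\big[B+2(1-\chi)(Q^2-3p)\big].
\]
Introduce $D=r(20-g)$ and $X=15r-a$, that is,
\begin{align*}
D&=\frac{r^2(105+189r+195r^2+99r^3+20r^4)}{(1+r)^5},\\
X&=\frac{r^2(70+140r+145r^2+74r^3+15r^4)}{(1+r)^5}.
\end{align*}
We insert the series (\ref{series}). The terms linear in $r_n$ cancel, because
$\sum_n240r_n/\pi^2n^2=\sum_n16r_n$. What remains in the square bracket is
$\sum_n[2DQ^2-4Xp-12D(Q^2-3p)/\pi^2n^2]$. Hence $G\simeq\Lambda\Omega^2$ with
\begin{equation}
\Lambda=\frac{1}{s_*^6}\int\! dx\,W\sum_n
\Big[2D-s_*^2X-\frac{3(4-3s_*^2)}{\pi^2n^2}D\Big].
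\label{Lambda}
\end{equation}
Comparison of coefficients shows that $0\le X\le D$. Each summand is therefore
at least $(1-3/\pi^2)D$, and $\Lambda>0$.

For a tail $W\simeq C/|x|^{1+\beta}$ with $0<\beta<2$ one has
$U_q\simeq-c_\beta|q|^\beta$ at small $q$, where
$c_\beta=\pi C/[\Gamma(1+\beta)\sin(\pi\beta/2)]$. By the bounds following
Eq.~(\ref{exp}), the $C_m$ terms change only by $o(Q^\beta)$. The leading
correction is then $G-G_0\simeq(k_1^2U_{k_1}+k_2^2U_{k_2}-Q^2U_Q)/2p$, which
gives
\begin{equation}
\Lambda=c_\beta\,\frac{2^{2+\beta}-(1+V_*)^{2+\beta}-(1-V_*)^{2+\beta}}
{2s_*^{2+2\beta}}>0 .
\label{tail}
\end{equation}
For the dipolar tail $U_q\simeq-Cq^2\ln(1/|q|)$, while the $C_m$ terms change
by $O(Q^2)$. At thermal frequencies Eq.~(\ref{tail}) then holds with $\beta=2$
and $c_\beta$ replaced by $C\ln(1/T)$. This is the value quoted after
Eq.~(\ref{tau}).

It remains to calculate the lifetime. The kinematic factors in
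Eq.~(\ref{force}) multiply $G^2$, so they may be replaced by their
low-frequency limits even where $G$ is small:
\[
F\simeq-\int_0^\infty\!\frac{\Omega^3G^2\,d\Omega}{4\pi s^4}
\Big[n_B\Big(\frac{\Omega}{1+V}\Big)-n_B\Big(\frac{\Omega}{1-V}\Big)\Big].
\]
Setting $G=G_0$ gives Eq.~(\ref{T4}). Near the zero we put
$G_0\simeq T^\beta v$, where $T^\beta v=s_*V_*J'(s_*)(V-V_*)$. The integral of
$\Omega^{m-1}$ times the square bracket is $I_mT^m$, and therefore
\begin{equation}
|F|\simeq\frac{T^{4+2\beta}}{4\pi s_*^4}
\big(I_4v^2+2I_{4+\beta}\Lambda v+I_{4+2\beta}\Lambda^2\big).
\label{neck}
\end{equation}
The weight of the frequency integral is positive, so
$I_4I_{4+2\beta}>I_{4+\beta}^2$ by the Cauchy-Schwarz inequality. The force
has a deep minimum but does not vanish, since the soliton cannot be
transparent to all thermal frequencies at once.

The integrand of Eq.~(\ref{force}) has a fixed sign, and $1$ and
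$\Omega^\beta$ are linearly independent. Keeping only $T<\Omega<2T$ thus gives
the bound
$|F|\ge\mathrm{const}\cdot T^4[(V-V_*)^2+\Lambda^2T^{2\beta}]$ on
$[V_i,V_f]$. It allows us to pass to the variable $v/\Lambda$ in
$\tau=\int4\NN s\,dV/|F|$ and to take the limit $T\to0$ under the integral.
The resulting Lorentzian integral over Eq.~(\ref{neck}) is Eq.~(\ref{tau}).

At the lower edge of the window (\ref{window}) the zero reaches $V_*=0$. For
potentials with a finite second moment the viscosity of a black soliton is
then $-F/V=32\pi^7\Lambda^2T^8/15$, the analog of the tuned impurity of
Ref.~\cite{PR}.

Equation (\ref{tau}) is the low-temperature asymptotics of the leading-order
theory. We have not calculated the higher-order corrections, and the following
remarks on them are estimates. The zero-frequency amplitude is real at any
coupling \cite{SGK,MA}, so small corrections should shift its simple zero
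without removing it. Three-phonon processes add a force of order $T^6/\NN$,
which need not vanish at $V_*$. For $\beta=2$ it is negligible compared with
Eq.~(\ref{neck}) when $\NN^{-1/2}\ll T\ll1$. This is also the range in which
the thermal excitations are Bogoliubov phonons rather than fermions \cite{RM}.
At still lower temperatures we expect $\tau\sim T^{-5}$, which again exceeds
$T^{-4}$. Thermal noise is unimportant in this range, because the energy
$\sim\NN T^2$ released in passing $V_*$ is much larger than $T$.

In conclusion, the reflection of phonons by a dark soliton has a closed form
for a weak pair potential of any shape. Within this class, the $T^4$ friction
can be switched off at all speeds only by restoring integrability. At a single
speed it is switched off for an open set of repulsive potentials, and this
raises the exponent of the lifetime from four to six. Dipolar gases offer a
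way to tune this speed, and Eqs.~(\ref{R})--(\ref{C}) apply equally to weakly
nonlocal optical media.

\begin{thebibliography}{99}
\bibitem{deform} For $V\ne0$, eliminating the phase by the continuity equation
leaves a second-order equation for the density correction. Its source is even
and integrable, and its only localized zero mode is the odd translation mode.
Hence $\tilde\psi$ exists, is bounded, and tends to a constant phase rotation
at either end. The result for $V=0$ follows by continuity.
\end{thebibliography}

\end{document}
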